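# Generators and relations for the Spin(9)-invariant valuations without computer algebra

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $A$ be the algebra of continuous, translation- and Spin(9)-invariant valuations on $\mathbb O^2$ under the Bernig–Fu convolution. Its degree-$k$ part $A^k$ consists of the $(16-k)$-homogeneous valuations.

Kotrbatý and Wannerer [KW] found a minimal presentation of $A$ with 12 generators and 78 relations. Their proof, the only one I know, extends the invariant theory of Spin(7), constructs 97 generating forms and differentiates them. A Maple computation then finds Rumin differentials, multiplies forms in a space of dimension $2^{31}$, and extracts a basis and minimal relations.

Let $R=\mathbb R[t,s,v,u_1,u_2,w_1,w_2,w_3,x_1,x_2,y,z]$, where $t,s,v,u_i,w_i,x_i,y,z$ have degrees $1,\dots,8$. Let $\mathcal N$ consist of the 27 monomials
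$$1;\ s;\ v;\ s^2,u_1,u_2;\ sv,w_1,w_2,w_3;\ s^3,su_1,su_2,x_1,x_2;$$
$$s^2v,sw_1,sw_2,sw_3,y;\ s^4,s^2u_1,s^2u_2,sx_1,vw_2,vw_3,z.$$
Let $\mathcal L$ consist of the following $8+57+13$ monomials:

- **(L1)** $v^2,vu_1,vu_2,sx_2,vw_1,u_1^2,u_1u_2,u_2^2$;
- **(L2)** all products of two variables other than $t$ with total degree at least 9, and $sn$ for $n\in\mathcal N\setminus\{y,z,vw_3\}$ of degree 7 or 8;
- **(L3)** $tn$ for $n\in\mathcal N$ of degree 8, $t^3n$ for $n\in\mathcal N$ of degree 7, and $t^5su_2$.

**Theorem.** *Send the variables to the twelve valuations of* [KW], *written out in (8).*

1. *The monomials $t^kn$, with $n\in\mathcal N$ and $0\le k\le16-2\deg n$, give a basis of $A$.*
2. *The twelve valuations generate $A$ minimally.*
3. *For $m\in\mathcal L$, let $f_m$ be $m$ minus its expansion in this basis. The $f_m$ minimally generate the kernel $I$ of $R\to A$.*

The $f_m$ are, by their definition, the polynomials $f_1,\dots,f_{78}$ of [KW].

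**What is new.** The proof below can be checked by hand. It needs no new invariant theory, no Rumin differentials and no machine linear algebra. We realise $A$ as the image of one explicit operator on a bigraded algebra with only 18 primitive elements. Degree arguments and a few signs then replace the computation.

**What is not redone.** Formula (2) determines the coefficients of each $f_m$ through an explicit linear system. I have not repeated that arithmetic, so the numerical values printed in [KW, Appendix A] still rest on the original computation. The proof never uses them.

I quote the following facts, all of which are also quoted in [KW].

- Every element of $A^k$, $k\ge1$, is the integral of a smooth invariant form over the normal cycle (Alesker; see [AF]).
- Convolution is commutative, satisfies $\phi*\mathrm{vol}(\cdot+L)=\phi(\cdot+L)$, and pairs $A^k$ perfectly with $A^{16-k}$ [BF].
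- The $(16-2k)$-th power of the surface area maps $A^k$ bijectively onto $A^{16-k}$ for $k\le 8$ (hard Lefschetz, [BB]).
- $\dim A^k=1,1,2,3,6,10,15,20,27$ for $k=0,\dots,8$ [BV].

## 2. A model for the convolution

At each point of $\mathbb S^{15}$, take the exterior algebra on two copies $\theta_1^i,\theta_2^i$ of an orthonormal coframe. The group $SL_2$ acts on the lower index. Put
$$T=\sum\theta_1^i\theta_2^i,\qquad\nabla_\alpha=\sum\theta_\alpha^i\nabla_i,\qquad P=T+\nabla_1\nabla_2 .$$
For a function $\varphi$, the section $P\varphi$ is the Codazzi tensor $\nabla^2\varphi+\varphi\,\mathrm{id}$, so $\nabla_\alpha P\varphi=0$.

Let $Y$ be a smooth $SL_2$-invariant section, and $K$ a smooth, positively curved body with support function $\varphi_K$. Define $[Y](K)$ by integrating over the sphere the coefficient of $T^{15}/15!$ in $Y\exp(P\varphi_K)$. The integrand is an arbitrary combination of minors of $\nabla^2\varphi_K+\varphi_K\,\mathrm{id}$. So the $[Y]$ are exactly the normal-cycle integrals of translation-invariant forms.

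**Lemma 1.** *We have*
$$\nabla_\alpha PY=0,\qquad [Y]*[Y']=[Y\,PY'].\tag1$$

*Proof.* We use an idea of Knoerr and van Handel (see [K]). The $SL_2$-invariants are generated by the elements $\theta_1^i\theta_2^j+\theta_1^j\theta_2^i$. At each point these are spanned by the $P\varphi$ with $\varphi$ quadratic. By a partition of unity, every $Y'$ is a linear combination of products $\varphi_{L_0}P\varphi_{L_1}\cdots P\varphi_{L_k}$.

For such a product, $PY'=\prod_{i\ge0}P\varphi_{L_i}$, and $[Y']$ is the coefficient of $\tau_0\cdots\tau_k$ in $\mathrm{vol}(\cdot+\sum\tau_iL_i)$. Now use $[Y](K+L)=[Y\exp P\varphi_L](K)$. ∎

Let $\mathcal C_k$ be the space of $\mathrm{Spin}(9)\times SL_2$-invariant sections of degree $2k$, so that $[\mathcal C_k]=A^{k+1}$. Write $\int$ for the top coefficient. In degree 16,
$$[Y_1]*\cdots*[Y_r]=\text{const}\cdot\int Y_1\,PY_2\cdots PY_r.\tag2$$
Thus $P$ is self-adjoint, and for $k\le14$ we have $[Y]=0$ exactly when $PY=0$. **Below degree 16 we identify $[Y]$ with $PY$.** Convolution becomes the ordinary product, and $P(\tau Y)=\tau PY$ for $\tau\in A$.

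For $SL_2$-doublets, write $Y_\bullet\cdot Y'_\bullet=Y_1Y'_2-Y_2Y'_1$. Stokes' theorem and (1) give $P(\nabla\cdot Y_\bullet)=0$.

### Explicit formulas

Identify invariant sections with their values at $(1,0)$. The tangent space there is $\mathrm{Im}\,\mathbb O\oplus\mathbb O$, the vector plus the spin representation of Spin(7). Write $\theta_\alpha=(\xi_\alpha,\eta_\alpha)$. Let $\gamma_1,\dots,\gamma_7$ be the left multiplications by the imaginary units, and write $\hat\xi=\sum\xi^i\gamma_i$. Put
$$\psi_{\alpha\beta}=\hat\xi_\alpha\eta_\beta,\quad\omega^i_{\alpha\beta}=\langle\gamma_i\eta_\alpha,\eta_\beta\rangle,\quad\Omega^{ij}_{\alpha\beta}=\tfrac12\langle[\gamma_i,\gamma_j]\eta_\alpha,\eta_\beta\rangle,\quad C_{\alpha\beta,\alpha'\beta'}=\sum\xi^i_\alpha\xi^j_\beta\Omega^{ij}_{\alpha'\beta'}.$$

For $n\in\mathbb O$ and $m\in\mathrm{Im}\,\mathbb O$, the Lie algebra $\mathfrak{spin}(9)$ contains
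$$(o,o')\mapsto(-o'\bar n,on),\qquad(o,o')\mapsto(m\,\mathrm{Re}\,o-\langle m,o\rangle,\tfrac12mo').$$
Invariant sections are constant in the moving frames that these generate. Hence $\nabla_\alpha=\nabla^-_\alpha+\nabla^+_\alpha$, with odd derivations
$$\nabla^-_\alpha\xi_\beta=\omega_{\alpha\beta},\qquad\nabla^+_\alpha\eta_\beta=\psi_{\beta\alpha}-\tfrac12\psi_{\alpha\beta},\qquad\nabla^-\eta=\nabla^+\xi=0.\tag3$$
Set $\Delta^\pm=\nabla_1^\pm\nabla_2^\pm$, $\psi=\psi_{12}-\psi_{21}$, and
$$a=\langle\xi_1,\xi_2\rangle,\quad b=\langle\eta_1,\eta_2\rangle,\quad c=C_{11,22}-2C_{12,12}+C_{22,11},\quad\sigma_\alpha=-\langle\psi,\eta_\alpha\rangle,\quad q=\sigma_1\sigma_2.$$
Then $T=a+b$. Normalise $\int a^7b^8=1$.

Let $\Lambda_a=\sum\partial_{\xi_2^i}\partial_{\xi_1^i}$ and $\Lambda_b=\sum\partial_{\eta_2^i}\partial_{\eta_1^i}$. Differentiating $\sigma_\alpha$ gives
$$[\Lambda_a,\sigma_\alpha]=-\nabla^-_\alpha,\qquad[\Lambda_b,\sigma_\alpha]=2\nabla^+_\alpha.\tag4$$

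Quantities symmetric in $\alpha\beta$ have the invariant scalar product $Y_{12}Y'_{12}-\frac12(Y_{11}Y'_{22}+Y_{22}Y'_{11})$. In a complex orthonormal basis, $C$ is a $3\times3$ matrix with $c=-2\operatorname{tr}C$. The values $\Phi_{\alpha\beta\alpha'\beta'}$ of the Cayley form on the $\eta$'s form a traceless symmetric matrix $\Phi$. We have
$$\sum_i\omega^i_k\omega^i_l=(b^2+\Phi)_{kl},\qquad\sum_{i<j}\Omega^{ij}_k\Omega^{ij}_l=(3b^2-\Phi)_{kl}.\tag5$$
The first identity polarises $\sum\langle\gamma_io,o'\rangle^2=|o\wedge o'|^2$, with the Cayley form as alternating part. The second follows because the $\gamma_i$ and $\gamma_i\gamma_j$ form an orthogonal basis of $\mathfrak{so}(8)$.

With $\varepsilon$ alternating and $\varepsilon_{12}=1$, the Clifford relations give
$$\langle\psi_{\alpha\beta},\psi_{\alpha'\beta'}\rangle=-C_{\alpha\alpha',\beta\beta'}-\varepsilon_{\alpha\alpha'}\varepsilon_{\beta\beta'}ab.$$
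So $\langle\psi,\psi\rangle=-c-2ab$, and
$$\nabla_1^+\sigma_2=\tfrac12\langle\psi_{11},\psi_{22}\rangle+\langle\psi_{21}-\tfrac12\psi_{12},\psi_{21}-2\psi_{12}\rangle=-c-3ab.$$
By (5), $\nabla_1^-\sigma_2=3b^2$. Put $p=3b^2-c-3ab$ and $S=Pb=c+4ab-2b^2$. Using $\nabla T=\nabla S=0$, we get
$$\nabla_\alpha a=\sigma_\alpha=-\nabla_\alpha b,\qquad\nabla_\alpha\sigma_\beta=\varepsilon_{\alpha\beta}\,p,\qquad\nabla_\alpha c=(4a-8b)\sigma_\alpha.\tag6$$
The Leibniz rule and (4) give
$$\begin{gathered}P(b^kY)=b^kPY+kb^{k-1}DY+k(k-1)b^{k-2}qY,\\ D=[P,b]=-p-\sigma\cdot\nabla=-\tfrac12[\Lambda_b,q]-3b^2-\sigma\cdot\nabla^-.\end{gathered}\tag7$$

### The twelve valuations

By Laplace expansion, a form $\beta\wedge\beta'$ on $\mathbb O^2\times\mathbb S^{15}$ corresponds to the $SL_2$-invariant part of $\pm(*\beta)(\theta_1)\beta'(\theta_2)$. The Cayley form is self-dual. So the forms of [KW] become multiples of $a^k$, $\Phi_{1111}\Phi_{2222}$, $\Phi_{1111}C_{22,22}$, its contraction by $\Lambda_b$, and $a^2$ times that contraction. With $F=-2\operatorname{tr}(\Phi C)$, the valuations are
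$$\begin{gathered}t,s,v,u_1,w_1,x_1,y,z\mapsto-P(a^k)/k!\quad(k=0,\dots,7),\\ u_2\mapsto\frac{P\Lambda_bF}{240},\quad w_2\mapsto\frac{PF}{240},\quad w_3\mapsto-\frac{P\operatorname{tr}\Phi^2}{720},\quad x_2\mapsto-\frac{P(a^2\Lambda_bF)}{240}.\end{gathered}\tag8$$
Rescaling the variables does not affect the theorem.

## 3. The algebra $\mathcal C$

Let $\mathcal C_{ij}$ be the part of degree $2i$ in $\xi$ and $2j$ in $\eta$, and write $Y_{ij}$ for components. Odd degrees do not occur, because the centre of Spin(7) negates $\eta$. Let $\mathcal H_{ij}\subset\mathcal C_{ij}$ be the primitive part, killed by $\Lambda_a$ and $\Lambda_b$.

Linear Lefschetz theory gives
$$\mathcal C=\bigoplus a^kb^l\mathcal H_{ij}\qquad(0\le k\le7-2i,\ 0\le l\le8-2j).$$
Summands with different $(i,j)$ are orthogonal under $\int$. For nonzero $Y\in\mathcal H_{ij}$,
$$\Lambda_b(b^lY)=l(9-2j-l)b^{l-1}Y,\qquad(-1)^{i+j}\int a^{7-2i}b^{8-2j}Y^2>0.$$
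The inequality is the linear Hodge–Riemann relation. That relation also shows that a nonzero real primitive doublet pairs nontrivially with itself.

By *spin* we mean the spin under $SL_2$ acting on $\xi$ alone, or on $\eta$ alone; on $\mathcal C$ these agree. By skew Howe duality [H], the primitive spin-$r$ part of $\Lambda^{2i}(\mathbb R^n\otimes\mathbb R^2)$ has the $O(n)$-type with columns of lengths $i+r$ and $i-r$, with multiplicity one. The table lists the highest weights. For $\eta$ they are given after triality, with the last sign omitted.

| $r$ | $\xi$, for $i=r,\dots,3$ | $\eta$, for $j=r,\dots,4$ |
|---|---|---|
| 0 | 000, 200, 220, 222 | 0000, 1111, 2200, 3111, 4000+2222 |
| 1 | 110, 211, 221 | 1100, 2110, 3100+2221, 3111 |
| 2 | 111, 210 | 2000+1111, 2110, 2200 |
| 3 | 100 | 1100, 1111 |

By the branching rule for $\mathfrak{so}(7)\subset\mathfrak{so}(8)$, each interlacing pair in a row gives one invariant. So $\mathcal H_{ij}$ has one basis element for each spin listed here, and is zero otherwise:

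| $ij$ | 00 | 04 | 11 | 12 | 13 | 14 | 22 | 23 | 24 | 33 | 34 |
|---|---|---|---|---|---|---|---|---|---|---|---|
| spins | 0 | 0 | 1 | 0,1 | 1 | 0 | 0,1,2 | 1,2 | 1 | 1,2,3 | 0,2 |

### An orthogonal splitting

The subalgebra $\mathcal B=\mathbb R[a,b,c,q]$ is stable under $P$, by (6). It is also stable under the second-order operators $\Lambda_a,\Lambda_b$. Indeed, by (4) only $c^2$ needs checking. For $\Lambda_b$, use $\mathcal C_{21}=\operatorname{span}(ac,a^2b)$. For $\Lambda_a$, use
$$\sum_i\langle\psi,\gamma_i\eta_1\rangle\langle\psi,\gamma_i\eta_2\rangle=\langle\psi,\psi\rangle b-q.$$

Hodge–Riemann now gives $\mathcal C=\mathcal B\oplus\mathcal M$ with $\mathcal M=\mathcal B^\perp$. This complement is a $\mathcal B$-module stable under $P,\Lambda_a,\Lambda_b$. Thus
$$A=B\oplus M,\qquad B=\mathbb R\oplus[\mathcal B],\quad M=[\mathcal M],$$
is an orthogonal sum, $B$ is a subalgebra, and $BM\subset M$. The primitive elements of $\mathcal B$ are spanned by the primitive parts of the $c^m$ and $c^mq$.

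The Cayley form has 14 monomials, so $\int a^7b^4\Phi_{1111}\Phi_{2222}=24^2\cdot14\cdot4!/8!=24/5$. The invariant part of $\Phi_{1111}\Phi_{2222}$ is $\frac45\operatorname{tr}\Phi^2$. Hence
$$h=\operatorname{tr}\Phi^2-6b^4$$
lies in $\mathcal H_{04}$, and $bh=0$. Restriction to a 4-plane on which $\Phi$ vanishes shows $h\ne0$.

The spin-0 part of $q$ is $q_0=-\sum_k\langle\xi_1,\omega_k\rangle\langle\xi_2,\omega_k\rangle$. Put
$$e=q+\tfrac13bc-\tfrac{55}{27}q_0-\tfrac49ab^2.$$
Since $\Lambda_aq=\Lambda_aq_0=-3b^2$, we have $\Lambda_ae=0$. So $\Lambda_be$ is a multiple of $c$, and $\Lambda_bq=-2c-6ab$ shows that it is zero.

By (5) and (6), $\Delta^-$ sends $a,c,q,q_0$ to $3b^2,-24b^3,-9b^4,-9b^4-h$. Thus $\Delta^-e=\frac{55}{27}h$. Integration by parts gives
$$42\int a^5qY=\int a^7\Delta^-Y\qquad\text{if }a^6Y=0.\tag9$$
Taking $Y=b^4e$ shows that $e\in\mathcal M$.

### Two nonvanishing tests

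Let $Y^\flat$ be the result of setting $\xi_2=0$. This homomorphism kills $a$, and it kills exactly those basis elements of $\mathcal H_{ij}$ whose spin is less than $i$.

**Lemma 2.** *Neither $c^2q$ nor $c^2e$ lies in $(a,b)$, and $(c^3)^\flat\ne0$. Moreover $\mathcal M_{34}\subset a\mathcal M+c\mathcal M$.*

*Proof.* **First test.** Complexify, and write $\mathbb C^8=\Lambda N$ for an isotropic 3-plane $N\subset\mathbb C^7$. Restrict to $\xi_\alpha\in N$ and $\eta_\alpha=\eta^0_\alpha+\zeta_\alpha\in\Lambda^0N\oplus\Lambda^1N$. Then $a=b=0$. Put
$$\Sigma_\alpha(\xi,\zeta)=\det(\xi_1,\zeta_2,\zeta_\alpha)-\det(\xi_2,\zeta_1,\zeta_\alpha),\qquad Q=\Sigma_1\Sigma_2.$$
Up to nonzero constants, $q=Q(\xi,\zeta)$ and $c=\eta^0_\bullet\cdot\Sigma_\bullet(\zeta,\xi)$, so $c^2=\eta_1^0\eta_2^0Q(\zeta,\xi)$.

View $Q\in\Lambda^2\mathbb C^6\otimes\Lambda^4\mathbb C^6$ as a nonzero $SL_3\times SL_2$-endomorphism of $\Lambda^2\mathbb C^6$. It acts by scalars $k_0,k_1$ on the summands of spins 0 and 1, which have dimensions 6 and 9. Its trace is $Q(\zeta,\zeta)=0$, so $k_0:k_1=3:-2$. Hence
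$$c^2q_0:c^2q=6k_0^2:(6k_0^2+9k_1^2)=3:5.$$
So $c^2q$ and $c^2e=-\frac29c^2q$ are nonzero on this subspace. As $c^2q_0\neq0$ there, the primitive part of $c^2$ has a nonzero spin-0 component.

**Second test.** Take a null vector $n\in\mathbb C^7$ and a nondegenerate 5-plane $V\subset n^\perp$. Write $\mathbb C^8=Z\oplus\hat nZ$ with $Z$ isotropic and $V$-stable. The form $(o,o')=\langle\hat no,o'\rangle$ is symplectic on $Z$, and $V$ acts by traceless self-adjoint maps. Substitute
$$\xi_1=\vartheta_1n+\xi,\quad\xi_2=\vartheta_2n,\quad\eta_1=\zeta'',\quad\eta_2=\zeta+\hat n\zeta',$$
with odd scalars $\vartheta_\alpha$ and odd vectors $\xi\in V$, $\zeta,\zeta',\zeta''\in Z$.

Then $c=2\vartheta_1(\hat\xi\zeta,\zeta)+2(\chi,\zeta)$, where $\chi=\hat\xi^2\zeta'\pm\vartheta_2\hat\xi\zeta''$. The coefficient of $\vartheta_1\zeta^1\zeta^2\zeta^3\zeta^4$ in $c^3$ is a nonzero multiple of
$$(\hat\xi\chi,\chi)=\pm(\hat\xi^5\zeta',\zeta')\pm2\vartheta_2(\hat\xi^4\zeta',\zeta'').$$
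Here $\hat\xi^5$ is a nonzero scalar operator, so $(c^3)^\flat\ne0$.

The coefficients of $\hat\xi^4$ span the Clifford multiplications by $V$. So the second term survives when $\zeta',\zeta''$ are confined to suitable symplectically orthogonal lines, and then $a=b=0$. This term has degree $(5,1)$ in $(\xi_1,\xi_2)$, which excludes spin 1. It has weight 2 in the direction $n$, which excludes the type 100 of spin 3. Thus the primitive part of $c^3$ has nonzero components of both spins 2 and 3.

**The inclusion.** The spin Casimir is a second-order operator, so it sends $c^3$ into $c\,\mathcal C$. Hence $c\mathcal H_{22}$ projects onto the sum of the spin-2 and spin-3 lines in $\mathcal H_{33}$. Since $c$ has spin 1, the kernel of this map is the spin-0 line of $\mathcal H_{22}$.

By the first test, that line is not in $\mathcal M$. So $c$ induces a bijection between the planes $\mathcal M\cap\mathcal H_{22}$ and $\mathcal M\cap\mathcal H_{33}$. Finally, the primitive part of $c^2e$ spans $\mathcal M\cap\mathcal H_{34}$. ∎

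### Calculating in $\mathcal C^\flat$

The operators $\Lambda_b$ and $\Delta^+$ descend to $\mathcal C^\flat$. There $e=q+\frac13bc$, $\Lambda_bc^m=0$ and $\Lambda_b(c^mq)=-2c^{m+1}$. So $cq+\frac12bc^2$ and $c^2q+bc^3$ are primitive, whence
$$b^3cq=-\tfrac12b^4c^2,\qquad bc^2q=-b^2c^3\qquad\text{in }\mathcal C^\flat.\tag{10}$$
By (6), $\Delta^+$ commutes with $c$ in $\mathcal C^\flat$, and
$$\Delta^+b^k=kb^{k-1}c+k(k-1)b^{k-2}q,\qquad\Delta^+(b^kq)=-b^kc^2-kb^{k-1}cq.$$
In particular $\Delta^+(cq+\frac12bc^2)=-\frac12c^3\ne0$. So $b^2cq$ and $b^3c^2$ are independent in $\mathcal C^\flat$. We also get
$$\Delta^+(b^ke)^\flat=\tfrac{k-2}3\,(b^kc^2+kb^{k-1}cq).\tag{11}$$

Finally, $(c^2h)^\flat=0$. Otherwise it would be a nonzero multiple of $b^4c^2$, giving a nonzero $\mathfrak{so}(8)$-map $4000\otimes1111\to1111$. But $4000$ is not a difference of two weights of $1111$.

## 4. Elements of $M$

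Write $F\equiv f+\mu be\pmod{\mathcal B}$ with $f\in\mathcal H_{13}$. Put
$$S_k=P(b^k),\quad U_k=P(b^ke),\quad U=U_0,\quad W=Pf,\quad W'=Ph.$$

**(a) We have $f\ne0$, $qh=\kappa b^4e$ and $ch=\kappa'b^2f$, with $\kappa,\kappa',\mu<0$.**

The table gives $qh\in\mathcal M_{16}=\mathbb Rb^4e$ and, as $bh=0$, $ch\in b^2\mathcal H_{13}$. By (9), $42\int a^5qhe=\frac{55}{27}\int a^7h^2>0$. Hodge–Riemann gives $\kappa<0$.

For matrices $G,G'$ that are polynomials in $b,h,\Phi$, put $c_G=-2\operatorname{tr}(GC)$. Integrating over $\xi$ and using (5) gives
$$42\int a^5c_Gc_{G'}=8\int a^7\operatorname{tr}\big(G(3b^2-\Phi)G'\big).$$
The constant 8 is fixed by (9) and $\int a^5b^5ce=0$. Hence $42\int a^5chF=-8\int a^7h^2$, so $f\ne0$ and $\kappa'<0$.

Differentiating $\langle\omega_{12},\omega_{12}\rangle-\langle\omega_{11},\omega_{22}\rangle=3b^2$ in $\eta_1$ gives $\hat\omega_{12}\eta_2=\hat\omega_{22}\eta_1-3b\eta_2$. So
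$$\Delta^-C_{22,22}=2\langle\hat\omega_{22}\hat\omega_{12}\eta_2,\eta_2\rangle=-8b\Phi_{2222}.$$
By equivariance, $\Delta^-F=16b\operatorname{tr}\Phi^2=96b^5$. As $F$ has spin 1,
$$42\int a^5b^3eF=42\int a^5b^3(q+\tfrac13bc)F=96-16>0,$$
and $\mu<0$.

**(b) The valuation $W'$.** It lies in $\mathcal M_{14}$, since $\mathcal M_{05}=0$. From $P(bh)=0$ and (7), we get $bW'=\frac12\Lambda_b(qh)=2\kappa b^3e$. Thus
$$W'=2\kappa b^2e+g,\qquad SW'=2\kappa U_3,\qquad S_2W'=2\kappa U_4,\tag{12}$$
with $g\in\mathcal H_{14}+\mathbb Rah$.

The element $Sg=cg\in\mathcal M_{25}$ is killed by $b$ and by $\flat$. The line $\mathcal M\cap\mathcal H_{23}$ is spanned by the primitive part of $ce$, which $\flat$ does not kill. So $Sg$ is a multiple of $ab^2f$, hence of $ach=TSh$. Now $TSW'=P(SW')=2\kappa SU_2+P(Sg)$ shows that
$$SX=0\quad\text{for some }X\in U_2+\mathbb R\,TW'.\tag{13}$$

**(c) We have $P(bf)=0$.** Let $h_\alpha$ be the image of $h$ under the derivation $\eta_\beta\mapsto\hat\xi_\alpha\eta_\beta$. It is nonzero, because $h$ is not $SO(8)$-invariant. It satisfies $bh_\alpha=0$, so it is primitive.

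The table gives $\nabla^-\cdot h_\bullet=0$ and $\sigma\cdot h_\bullet\in\mathbb Rb^2f$. By (4), $\nabla\cdot h_\bullet=\frac12\Lambda_b(\sigma\cdot h_\bullet)$. So it suffices to show $\sigma\cdot h_\bullet\ne0$.

Both $h_\alpha$ and the part of $\nabla_\alpha^-F$ of spin 0 in $\eta$ are nonzero multiples of $\sum\xi^j_\alpha\omega^i_k\Phi_{kl}\Omega^{ij}_l$. Hence, by Hodge–Riemann,
$$6\int a^5F\,\sigma\cdot h_\bullet=-\int a^6\,\nabla^-F\cdot h_\bullet\ne0.$$

**(d) The valuations $U_k$.** Put $e_\alpha=\nabla^-_\alpha e$. Since $\nabla^-W'=0$, (b) gives $b^3e_\alpha=0$, so $e_\alpha$ is primitive. By (7), $\sigma\cdot e_\bullet\in\mathcal M_{14}$. Write
$$\sigma\cdot e_\bullet\equiv\delta b^2e+\delta'bf\pmod{\ker b}.$$
Here $\delta\ne0$, because $6\int a^5b^2e\,\sigma\cdot e_\bullet=-\int a^6b^2\,e_\bullet\cdot e_\bullet\neq0$.

By (4), $P(\nabla\cdot e_\bullet)=0$ reads
$$3\delta U_1+\delta'W+\tfrac{110}{27}W'=0.\tag{14}$$
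By (11) and (12), $U_1$ and $W'$ are independent. So $\delta'\ne0$.

By (c), $0=\int bfUT^6=6\int a^5b^2fU_{13}$. Thus $U_{13}=\nu be$ for some $\nu$. Then (7) gives
$$(U_k)_{1,k+3}=\big(\nu-k(3+\delta)\big)b^{k+1}e-k\delta'b^kf,\tag{15}$$
except that for $k=1$ there is a further term in $\mathcal H_{14}+\mathbb Rah$. By (12), $(U_3)_{16}=-2b^4e$. Hence $\nu=7+3\delta$.

**(e) The valuation $W$.** By (a) and (12), $P(b^2f)=\lambda U_3$, where $\lambda=2\kappa/\kappa'>0$. Since $P(bf)=0=P(b^3f)$, formula (7) gives
$$\lambda U_3=-b^2W+2qf,\qquad b^3W=-3\lambda bU_3.$$
The first identity gives $W_{14}\equiv2\lambda b^2e\pmod{\ker b^2}$. By (10) and (11), $(b^3U_1)^\flat=(bU_3)^\flat=-\frac16b^4c^2$. So the second identity and (14) give
$$W=-3\lambda U_1+\rho W',\qquad\rho\ne0.$$

Modulo $B+TA$, and up to nonzero factors, the valuations $u_2,w_2,w_3,x_2$ are
$$U,\quad W+\mu U_1,\quad W',\quad U_2.\tag{16}$$
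Since $\mu-3\lambda<0$, the middle two span the same plane as $U_1,W'$. Since $\mu\rho\neq0$, **the expansion of $W$ in $w_2,w_3$ involves $w_3$.**

## 5. The basis and the generators

Bars denote quotients by $T$. By hard Lefschetz, $\dim\bar A^k=1,0,1,1,3,4,5,5,7$ for $k=0,\dots,8$, and $\bar A^k=0$ for $k>8$. For part 1 of the theorem, it suffices to show that $\mathcal N$ is a basis of $\bar A$.

### The subalgebra $B$

Fix $n=k+l$. Since $q^2=0$ and $qD=-qp$, formula (7) shows that $S_kS_l$ is affine in $kl$, and that $S_lU_k$ is quadratic in $k$. Therefore
$$(n-1)(S_kS_l-TS_n)=kl\,(SS_{n-1}-TS_n),\tag{17}$$
$$S_3U-3S_2U_1+3SU_2-TU_3=0.\tag{18}$$
Identity (17) already holds in the abstract ring $\mathbb R[T,b,p,q]/(q^2)$, and also with $-a=b-T$ in place of $b$. It yields the relations $f_1,f_2,f_5,f_6$ of [KW].

Applying $P$ to a second difference of (7) gives
$$2P(qb^k)=TS_{k+2}-2SS_{k+1}+S_2S_k.\tag{19}$$
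Since $\mathcal B=\mathbb R[T,S,b,q]$, it follows that $\bar B^k$, for $k\ge1$, is spanned by the $\lfloor k/2\rfloor$ elements $S^mS_l$ with $l\ge1$.

By Lemma 2 and the Lefschetz decomposition, the only relation among $a,b,c,q$ up to degree 7 is $q^2=0$. Also $S^mS_l\equiv lS^{m+1}b^{l-1}\pmod{T,q}$. So these elements are independent for $k\le7$. Consequently $M^k=0$ for $k<4$, and
$$\dim\bar M^k=1,2,2,2\quad(k=4,5,6,7),\qquad\dim\bar B^8\le4.$$

### The module $M$ up to degree 7

The *order* of an element is the least $j$ for which it has a nonzero component $Y_{ij}$. Call that component *leading*. Multiplication by $a$ is injective on $\mathcal C_k$ for $k\le6$. So in degree at most 7, $T\tau$ has the same order as $\tau$, and $\flat$ kills its leading component.

*Degrees 4 and 5.* The elements $U,U_1,W'$ have orders $2,3,4$. By (11) and (12), $\flat$ does not kill their leading components. So they give bases of $\bar M^4$ and $\bar M^5$.

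*Degree 6.* The element $SU$ has order 3, and its leading component maps to $-\frac23c^3\neq0$. The element $U_2$ has order at least 4. If it lay in $TM^5$, it would be a multiple of $TW'$. But (15) contains $b^2f$, while $bW'$ does not. So $SU,U_2$ is a basis of $\bar M^6$.

*Degree 7.* The elements of $M^6$ of order at least 4 are spanned by $U_2$ and $TW'$. By (11), the map $\Theta(\tau)=(\tau_{25})^\flat$ kills their products with $T$. Also $(bcf)^\flat=0$, because in $\mathcal C^\flat$ we have $0=\Lambda_b(c^2h)=2c\Lambda_b(ch)=4\kappa'bcf$.

Using $S^\flat=c-2b^2$, $S_2^\flat=2(bc+q)-5b^3$ and §4, we find
$$\begin{aligned}\Theta(SW')&=2\kappa(\tfrac13b^3c^2+b^2cq),&\Theta(SU_1)&=(2+\tfrac23\delta)b^3c^2+(\tfrac{14}3+2\delta)b^2cq,\\ \Theta(SW)&=-\tfrac43\lambda b^3c^2,&\Theta(S_2U)&=(8+2\delta)b^3c^2+(\tfrac{56}3+8\delta)b^2cq.\end{aligned}$$
So $SW,SW'$ is a basis of $\bar M^7$. These values, together with (13) and (18), give
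$$S_2U=4SU_1+\tfrac{\delta}{2\lambda}SW,\qquad S_3U=3S_2U_1\qquad\text{in }\bar M.\tag{20}$$

### Degree 8

Let $A_{\ge j}$ be the span of the $[Y]$ with $Y$ of order at least $j$, and let $M_{\ge j}=M\cap A_{\ge j}$. Since $P$ never lowers the order, this filtration is multiplicative, and $A_{\ge9}=0$.

Elements of $\mathcal M_{ij}$ with $i\ge4$ are divisible by $a=T-b$. Hence $M^8=TM^7+M^8_{\ge4}$. So $M^8/M^8_{\ge4}$ is spanned by $T^4U,T^3U_1,T^2SU$. Poincaré duality then gives $\dim M^8_{\ge5}\le3$.

This space contains three independent elements:

- $S_2U_1$, of order 5, whose leading component maps under $\flat$ to $\frac23b^2c^3\ne0$;
- $TSW'$, of order 5, whose leading component $acW'$ is nonzero but is killed by $\flat$;
- $S_2W'=2\kappa U_4$, of order 6, which is nonzero by (10) and (11).

So they span $M^8_{\ge5}$, and $M^8_{\ge4}$ has codimension exactly 3.

By Lemma 2, $M^8=TM^7+SM^6+M^8_{\ge5}$. With (13), this shows that $S^2U,S_2U_1,S_2W'$ span $\bar M^8$. Since $\dim\bar A^8=7$, our spanning sets for $\bar B^8$ and $\bar M^8$ are bases. In view of (16), **part 1 is proved.**

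### Minimality of the generators

Up to degree 7, every product of elements of positive degree in $\bar A$ lies in $S\bar B_++\bar B_+\bar M$. By the bases above, none of the generators of these degrees is redundant. It remains to show that products of degree 8 have $S_7$-coordinate zero.

Restrict to the complex 7-plane $\eta\in\mathrm{Im}\,\mathbb O\otimes\mathbb C$, $\xi=\sqrt{-1}\,\eta$. Let $\ell\colon\mathcal C_7\to\mathbb C$ be the top coefficient there. Then $T$ restricts to zero and $\ell(b^7)\ne0$.

For imaginary $m$, alternativity shows that $(o,o')\mapsto(m\times o,\ o'm+\frac12mo')$ belongs to $\mathfrak{spin}(7)$. On our plane, the derivation (3) is $-\sqrt{-1}$ times this rotation, with $m=\eta_\alpha$. So $\nabla_\alpha$ of every Spin(7)-invariant restricts to zero. In particular, so do $q$ and every $PY$.

Up to a nonzero constant,
$$\ell(Y)=\int Y\,\langle1,\eta_1\rangle\langle1,\eta_2\rangle\big(a-b+\sqrt{-1}\,\langle1,\psi\rangle\big)^7,$$
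because the factor multiplying $Y$ is the product of the linear equations of the plane. Averaging it over Spin(7) moves $1$ over the unit sphere of $\mathbb O$. The result is a polynomial in $a$ and the scalar products of $\eta_1,\eta_2,\psi$, so it lies in $\mathcal B\otimes\mathbb C$. Thus $\ell$ vanishes on $\mathcal M\cap\mathcal C_7$.

By (17) and (19), $P$ sends the multiples of $T,S,q$ in $\mathcal B$ into $TB+SB$. So the $S_7$-coordinate of $PY$ in $\bar A^8$ is $\ell(Y)/\ell(b^7)$. It vanishes for every product $P(Y\,PY')$. **Part 2 is proved.**

## 6. The relations

For $\tau=PY$, put $\langle\tau,\tau'\rangle=\int Y\tau'T^n$, with $n$ filling up the degree. This is the Lefschetz pairing on $A$. For $n\ge1$ it equals $\int\tau\tau'T^{n-1}$.

**Lemma 3.** *Let $\tau\in M^5$ satisfy $T^5(SU-T\tau)=0$. Then $\langle SU-T\tau,X\rangle\ne0$.*

*Proof.* Let $E=\int a^5b^4e^2$. In the Lefschetz decomposition, let $\nu_0$ be the coefficient of $ae$ in $U$, and $\nu_1$ that of $abe$ in $W$. Neither $U$ nor $W'$ has a component in $\mathbb R[a,b]f$. Hence
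$$\langle U,W\rangle=\langle W',W\rangle=\langle U,U_3\rangle=0.$$
In particular $\langle SU,W'\rangle=0$. Expanding powers of $T=a+b$ gives
$$\langle U,U_k\rangle=\Big(\tbinom{8-k}4\nu_0+\tbinom{8-k}5\nu\Big)E,\qquad\langle U,W\rangle=(35\nu_1+42\lambda)E.$$
So $\nu_0=-\nu/5$ and $\nu_1=-6\lambda/5$. Also $\nu\ne0$, since $\langle U,U\rangle\ne0$ by hard Lefschetz and duality.

With $J=\int a^3b^3U_{22}W_{23}$, the same expansion gives
$$0=\int UWT^6=20J-12\lambda\nu E,\qquad\langle SU,W\rangle=\int bUWT^5=10J-6\lambda\nu E=0.$$
Next, $b^3De=-\frac12b^3\Lambda_b(qe)=-3b^2qe$, so (7) gives $U_4=b^4U$. Therefore
$$\langle SU,U\rangle=\int bU^2T^6=20\langle U,U_4\rangle+(30\nu_0\nu+6\nu^2)E=-4\nu E\ne0.$$

The elements $\tau$ and $SU$ have the same pairings with $M^5$. So $\tau$ is nonzero and orthogonal to $W$ and $W'$, hence to $U_1$. As $\tau\perp W$, it is a combination of $TU$ and $W'$. The matrix
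$$\begin{pmatrix}\langle U,U_1\rangle&\langle U,U_2\rangle\\\langle W',U_1\rangle&\langle W',U_2\rangle\end{pmatrix}=E\begin{pmatrix}14\nu&3\nu\\12\kappa&2\kappa\end{pmatrix}$$
is invertible. So $\langle\tau,X\rangle=\langle\tau,U_2\rangle\ne0$, while $\langle SU,X\rangle=0$ by (13). ∎

Rescale the variables so that $t,s,v,u_1,w_1,x_1,y,z$ map to $P((-a)^k)$ for $k=0,\dots,7$, and $u_2\equiv U\pmod B$. Then $P((-a)^k)\equiv S_k\pmod T$. Let $\mathfrak m$ be the ideal generated by the variables, $\bar R=R/(t)$, and $\bar I=\ker(\bar R\to\bar A)$.

### Step 1: (L1) and (L2) give minimal generators of $\bar I$

*Degree at most 8.* The monomials outside $\mathcal N$ are those in (L1) and $sv^2$. So (L1) gives minimal generators in this range. By part 2 they have no linear terms. The first three are
$$r_1=v^2-\tfrac43su_1,\qquad r_2=vu_1-\tfrac32sw_1,\qquad r_3=vu_2-sw,$$
where $w\equiv4U_1+\frac\delta{2\lambda}W\pmod{\bar B}$ by (20).

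From degree 9 on, $\bar I$ contains everything.

*Degree 9.* Here $\mathfrak m\bar I$ has the basis $vr_1,sr_2,sr_3$. It eliminates $v^3,svu_1,svu_2$ and leaves the monomials of (L2).

*Degree 10.* Modulo $s\bar I_8$, $u_1r_1$ and $u_2r_1$, a basis consists of the monomials of (L2) and $svw_3$. The remaining generators of $\mathfrak m\bar I$ are
$$vr_2-u_1r_1=s(\tfrac43u_1^2-\tfrac32vw_1),\qquad vr_3-u_2r_1=s(\tfrac43u_1u_2-vw).$$
The first lies in $s\bar I_8$, by (17). By (20), the second bracket is $-\frac\delta{2\lambda}S_2W$ modulo $\bar B$. It involves $vw_3$, by §4(e). So exactly $svw_3$ is eliminated, and the first identity gives the only syzygy in this degree.

*Degree at least 11.* Products of two variables are independent modulo $\mathfrak m^3\supset\mathfrak m\bar I$. Every other monomial lies in $\mathfrak m\bar I$. This is clear if deleting one factor leaves degree at least 9. The exceptions are $v^2w_i$, $vu_iu_j$ and $u_iu_ju_k$. The relations (L1) reduce these to multiples of $s$.

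### Step 2: the $f_m$ generate $I$

By Step 1, it suffices that the elements $f_m/t$, for $m$ in (L3), generate the module $K=\ker(T\colon A\to A)$. This module is dual to $\bar A$. So we need these elements to separate the points of the socle of $\bar A$.

By the basis $\mathcal N$ and (13), that socle is $\mathbb RX\oplus\bar A^7\oplus\bar A^8$. By hard Lefschetz, the elements coming from $tn$ and $t^3n$ are bases of $K^8$ and $K^9$. The one coming from $t^5su_2$ is $T^4(SU-T\tau)$ modulo $B$. It pairs nontrivially with $X$, by Lemma 3.

### Step 3: minimality

By Step 1, a homogeneous linear combination of the $f_m$ that lies in $\mathfrak mI$ involves only (L3). If nontrivial, it has the form $tr$ with $r\notin I$, and it has degree 9, 10 or 11.

*Degrees 9 and 10.* Step 1 found only one syzygy modulo $t$, and it involves only relations of the form (17). Its lift is $tr_0$ for some $r_0$, and it vanishes in $\mathbb R[T,b,p,q]/(q^2)$. There $T$ is not a zero divisor, so $r_0\in I$. Hence $\mathfrak mI\cap tR=tI$ in these degrees, which excludes $tr$.

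*Degree 11.* By part 2 and (16), we may change the variables of $R$ to
$$T,S,S_2,\dots,S_7,U,U_1,W',U_2.$$
Give them the weights $0,1,2,\dots,7,2,3,4,4$. A monomial of weight $j\ge1$ maps into $A_{\ge j}$.

By (17), (19) and the degree-8 count in §5, the monomials of degree 8 and weight at most 3 are independent modulo $A^8_{\ge4}$. So every relation of degree at most 8 contains only monomials of weight at least 4.

Define a functional $\phi$ on $R_{11}$ by $\phi(Tm)=\langle m,X\rangle$, and let it vanish on monomials not divisible by $T$. Then:

- $\phi$ kills $TI_{10}$, by definition;
- $\phi$ kills $SR_9$, because $SX=0$;
- $\phi$ kills the product of any other variable with a relation. Indeed, all its monomials have weight at least 6, while $X\in A_{\ge4}$ and $A_{\ge9}=0$.

So $\phi$ kills $(\mathfrak mI)_{11}$. By Lemma 3 it does not kill $f_{t^5su_2}$. This proves part 3 and completes the proof of the theorem. ∎
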